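\documentclass[a4paper,11pt]{article}
\usepackage{jinstpub}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\boldmath Generalized Parton Distributions from Finitely Many Mellin Moments, with Error Bounds Computed from the Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Extractions of generalized parton distributions (GPDs) from Compton form factors and lattice moments have so far relied on a prior for the $x$ dependence. We show that in the DGLAP region positivity and polynomiality make such a prior unnecessary. The first $N$ Mellin moments fix the nucleon GPDs pointwise with error $Ce^{-cN}$, where the constants are determined by the same $N$ moments. The exponential law cannot be improved by adding exact leading-order Compton form factors at the same scale. Four moments already give a lower bound on the GPD that complements the usual positivity bound.}

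\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

For one quark flavor and one renormalization scale, the unpolarized GPDs $H$ and $E$ of a nucleon of mass $M$ are defined by
\begin{align}
W_{\Lambda'\Lambda}&=\frac12\int\frac{dz^-}{2\pi}\,e^{ixP^+z^-}\langle p',\Lambda'|\bar\psi(-\tfrac z2)\gamma^+\psi(\tfrac z2)|p,\Lambda\rangle\Big|_{z^+=z_T=0}\nonumber\\
&=\frac{1}{2P^+}\,\bar u(p',\Lambda')\Big[H(x,\xi,t)\gamma^++E(x,\xi,t)\frac{i\sigma^{+\nu}(p'-p)_\nu}{2M}\Big]u(p,\Lambda),
\end{align}
with $P=(p+p')/2$, skewness $\xi$, and $t=(p'-p)^2\le t_0=-4M^2\xi^2/(1-\xi^2)$. Experiment gives the Compton form factors (CFFs), which at leading order are
\begin{equation}
\mathcal H(\xi,t)=\int_{-1}^1dx\,\Big[\frac1{x-\xi+i0}+\frac1{x+\xi-i0}\Big]H(x,\xi,t),
\label{eq:cff}
\end{equation}
and lattice QCD gives a few Mellin moments. The NNGPD framework \cite{PL,Xu} trains a neural network on both inputs. Its main result is a closure test in which one model GPD is recovered from a handful of moments, far fewer than Bernstein polynomials \cite{Yndurain} require.

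A closure test does not bound the error for an unknown GPD, and there is an obstacle to such a bound: shadow GPDs can be added without changing the CFFs \cite{Bertone,Moffat}. Recent work maps this ambiguity numerically on grids \cite{Cloet,Yu,Cuic}. The two-point positivity inequality was found numerically to reduce it \cite{Dutrieux}. For parton distribution functions (PDFs), the pointwise error bounds reviewed in Ref.~\cite{Karur} assume a bound on derivatives or on an analytic continuation of the unknown function.

Here we show that the required derivative bounds can be read off from the lattice data. Positivity \cite{Pobylitsa,Diehl} makes the GPD a scalar product of two vectors. We prove that the skewness dependence of the moments measures the norms of the derivatives of these vectors. This gives three results.
\begin{itemize}
\item Moments with $n\le4$ bound the PDF pointwise and the GPD from both sides (Theorem~\ref{th:four}). The Cauchy--Schwarz inequality alone bounds only the modulus of the GPD, a shortcoming noted in Ref.~\cite{Radyushkin}.
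\item Moments with $n\le N$ determine $H$ and $E$ in the DGLAP region $|x|>|\xi|$ with an exponentially small error (Theorem~\ref{th:main}). No smoothness beyond continuity is assumed.
\item The exponential law is optimal. The result fails without positivity, and it fails in the ERBL region $|x|<|\xi|$, even if the CFFs are known exactly (Theorem~\ref{th:lower}).
\end{itemize}

\section{Reconstruction framework}

The GPDs are real and even in $\xi$. Their moments are polynomials in $\xi$, whose coefficients are the generalized form factors (GFFs):
\begin{equation}
\int_{-1}^1dx\,x^{n-1}\begin{pmatrix}H\\E\end{pmatrix}
=\sum_{i=0,\ \rm even}^{n-1}(2\xi)^i\begin{pmatrix}A_{ni}(t)\\B_{ni}(t)\end{pmatrix}+(2\xi)^n\begin{pmatrix}C_n(t)\\-C_n(t)\end{pmatrix},
\label{eq:poly}
\end{equation}
where $C_n(t)=0$ for odd $n$. We call $(H,E)$ \emph{admissible} if the following three conditions hold.
\begin{itemize}
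\item[(A1)] $H$ and $E$ are continuous in $(x,\xi,t)$ for $|\xi|<|x|<1$. Uniformly on compact sets of $(\xi,t)$, the integral $\int_{|x|<\delta}|x|(|H|+|E|)\,dx$ is bounded for $\delta=1$ and tends to zero as $\delta\to0$. This allows Regge behavior $|x|^{-\alpha}$ with $\alpha<2$.
\item[(A2)] Equation~\eqref{eq:poly} holds for $n\ge2$, with GFFs that are smooth for $t\le0$.
\item[(A3)] The positivity condition \eqref{eq:pos} below holds for quarks and for antiquarks, where $H_{\bar q}(x)=-H(-x)$ and $E_{\bar q}(x)=-E(-x)$.
\end{itemize}

\subsection{Positivity constraints}

Set the plus momentum of the spectators to one, and give the two nucleons plus momenta $r_{1,2}>1$ and transverse momenta $\mathbf p_{1,2}$. Then
\begin{equation}
r_{1,2}=\frac{1\pm\xi}{1-x},\qquad t=t_0-r_1r_2\Big|\frac{\mathbf p_2}{r_2}-\frac{\mathbf p_1}{r_1}\Big|^2 .
\end{equation}
The light-cone helicity amplitudes are
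\begin{equation}
W_{++}=W_{--}=\sqrt{1-\xi^2}\,H-\frac{\xi^2E}{\sqrt{1-\xi^2}},\qquad
W_{-+}=-W_{+-}^*=e^{i\varphi}\frac{\sqrt{t_0-t}}{2M}\,E,
\end{equation}
where $\varphi$ is the azimuth of $\mathbf p_2/r_2-\mathbf p_1/r_1$. Positivity of the norm of states \cite{Pobylitsa} is the condition
\begin{equation}
\sum_{i,l}c_l^*c_i\,W_{\Lambda_l\Lambda_i}(r_l,\mathbf p_l;r_i,\mathbf p_i)\ge0
\label{eq:pos}
\end{equation}
for all finite sets of states and all complex $c_i$. It holds in light-front overlap representations and is preserved by one-loop evolution to higher scales \cite{Pobylitsa}. Renormalization can violate it \cite{Collins}, so we treat it as a hypothesis.

A positive semidefinite kernel is a Gram kernel. With $y=\ln r$, there are therefore Hilbert space vectors such that $W=\langle\Phi^q_{\Lambda_2\mathbf p_2}(y_2),\Phi^q_{\Lambda_1\mathbf p_1}(y_1)\rangle$, and likewise for antiquarks. By (A1) they are continuous in $y$. We write $\Phi=\Phi^q\oplus\Phi^{\bar q}$ and
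\begin{equation}
X(y)=1-e^{-y},\qquad \rho(y)=e^y-1,\qquad x_{1,2}=X(y_{1,2})=\frac{x\pm\xi}{1\pm\xi}.
\end{equation}
Then $\|\Phi(y)\|^2=q^+(X)$, where $q^+=q+\bar q$ is the PDF.

Fix $\Delta\ge0$. We use only the transverse momenta $\pm(\Delta/2,0)$. Equal transverse momenta give $t=t_{\rm s}(\xi)$ and opposite ones give $t=t_\Delta(\xi)$, where
\begin{equation}
t_{\rm s}(\xi)=-\frac{(4M^2+\Delta^2)\xi^2}{1-\xi^2},\qquad t_\Delta(\xi)=-\frac{4M^2\xi^2+\Delta^2}{1-\xi^2}.
\end{equation}
Put $K(x,\xi)=W_{++}(x,\xi,t_{\rm s}(\xi))$ for $-1\le x\le1$. For either helicity and either transverse momentum,
\begin{equation}
\langle\Phi(y_2),\Phi(y_1)\rangle=K(x,\xi)-K(-x,\xi),\qquad x>|\xi| .
\label{eq:self}
\end{equation}

The function to be reconstructed, $f(x,\xi)$, is either of
\begin{equation}
W_{++}\quad\text{or}\quad \frac{\Delta\,E}{2M\sqrt{1-\xi^2}},\qquad\text{evaluated at }t=t_\Delta(\xi).
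\end{equation}
The two choices give $H$ and $E$ separately at every $t<t_0$, and the first includes the PDF. In the DGLAP region,
\begin{equation}
f(x,\xi)=\pm\langle\Psi^{q/\bar q}(y_2),\Phi^{q/\bar q}(y_1)\rangle,\qquad y_{1,2}=\ln\frac{1\pm\xi}{1-|x|},
\label{eq:overlap}
\end{equation}
with the quark component for $x>0$ and the antiquark component for $x<0$. Both $\Phi$ and $\Psi$ obey Eq.~\eqref{eq:self}.

\subsection{Moment sum rules}

For $j\ge0$ define an odd polynomial in $x$ and its integral,
\begin{equation}
\Pi_j=\frac{(x^2-\xi^2)^{j+1}-(-\xi^2)^{j+1}}{x},\qquad
\gamma_j(\eta)=\frac{1}{(1-\xi^2)^{j+1}}\int_{-1}^1dx\,\Pi_j\,K,\qquad \xi=\tanh\eta .
\end{equation}
The central quantities of this paper are the numbers
\begin{equation}
S_j=\Big(-\frac14\Big)^j\gamma_j^{(2j)}(0).
\label{eq:Sj}
\end{equation}
Each $S_j$ is a finite linear combination of GFFs with $n\le2j+2$ and their derivatives at $t=0$. Inserting Eq.~\eqref{eq:poly} gives $S_0=A_{20}$ and
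\begin{equation}
S_1=A_{20}-\tfrac34A_{40}+\tfrac12B_{40}-2A_{42}+\big(2M^2+\tfrac12\Delta^2\big)A_{40}' ,
\label{eq:S1}
\end{equation}
where GFFs without an argument are taken at $t=0$.

\begin{lemma}
\label{lem:sum}
Let $g_\lambda(y)=\sqrt2\,X^{j+1}e^{-\lambda\rho}$. Set $U(y,\lambda)=g_\lambda(y)\Phi(y)$ for $y>0$ and $U=0$ for $y\le0$. In the space $L^2(dy\,d\lambda)$, $\lambda>0$, the function $U$ has $j$ weak derivatives in $y$, and
\begin{equation}
\|U\|^2\le S_0,\qquad\|\partial_y^jU\|^2=S_j .
\label{eq:sumrule}
\end{equation}
\end{lemma}

\begin{proof}
Put $y_{1,2}=s\pm\eta$. Then $\xi=\tanh\eta$, and $dx=(1-x)\,ds$ at fixed $\eta$. We also have $x_1x_2=(x^2-\xi^2)/(1-\xi^2)$ and $\rho(y_1)+\rho(y_2)=2x/(1-x)$. Hence
\[
\int_0^\infty d\lambda\,g_\lambda(y_1)g_\lambda(y_2)=(x_1x_2)^{j+1}\,\frac{1-x}{x}.
\]
By Eq.~\eqref{eq:self}, the autocorrelation of $U$ is
\begin{equation}
\Gamma(\eta)=\int ds\,d\lambda\,\langle U(s-\eta,\lambda),U(s+\eta,\lambda)\rangle
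=\int_{|x|>|\xi|}dx\,\frac{(x^2-\xi^2)^{j+1}}{(1-\xi^2)^{j+1}}\,\frac{K}{x}.
\end{equation}
In particular $\|U\|^2=\Gamma(0)=\int_0^1x^{2j+1}q^+dx\le S_0$.

Next we compare $\Gamma$ with $\gamma_j$:
\[
(1-\xi^2)^{j+1}(\gamma_j-\Gamma)=\int_{|x|<|\xi|}dx\,\Pi_jK-(-\xi^2)^{j+1}\int_{|x|>|\xi|}dx\,\frac Kx .
\]
In the first integral $|\Pi_j|\le(j+1)|x|\xi^{2j}$, so it is $o(\xi^{2j})$ by (A1). For any $\delta>0$, the second term is at most
\[
\xi^{2j}\Big[\int_{|x|<\delta}|xK|\,dx+\frac{\xi^2}{\delta^2}\int_{-1}^1|xK|\,dx\Big],
\]
so it is also $o(\xi^{2j})$. Thus $\Gamma=\gamma_j+o(\eta^{2j})$.

By Plancherel's theorem, $\Gamma(\eta)=\int e^{2i\kappa\eta}d\mu(\kappa)$, where $\mu\ge0$ is the power spectrum of $U$. Take the central difference of order $2j$ and step $h$ at $\eta=0$, and divide by $(-4h^2)^j$. This gives
\[
\int\Big(\frac{\sin\kappa h}{h}\Big)^{2j}d\mu(\kappa)\ \longrightarrow\ S_j\qquad(h\to0).
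\]
Fatou's lemma shows that $\int\kappa^{2j}d\mu$ is finite. Dominated convergence then shows that it equals $S_j$.
\end{proof}

The last step is the classical argument that a smooth characteristic function has finite moments. Only moments of even $n$ enter the $S_j$, so quarks and antiquarks add with the same sign, as in the zero-skewness bounds of Ref.~\cite{DH}.

For an integer $k\ge1$, let $a>0$ and $R\ge1$ be any numbers such that
\begin{equation}
S_j\le a\,(R^jj!)^2,\qquad 0\le j\le k .
\label{eq:aR}
\end{equation}
Such numbers always exist, and they are found by inspecting the GFFs with $n\le2k+2$.

They can be chosen independently of $k$ if the GFFs are holomorphic in a fixed disc around $t=0$ and grow there at most geometrically with $n$. In that case $|\gamma_j|\le C^{j+1}$ on a fixed disc around $\eta=0$, and Cauchy's estimate with $(2j)!\le4^j(j!)^2$ gives Eq.~\eqref{eq:aR} for all $j$.

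\begin{lemma}
\label{lem:der}
Under Eq.~\eqref{eq:aR}, $\Phi(y)$ has $k$ weak derivatives on $y>0$, and
\begin{equation}
\int_0^1dX\,X^{4j+1}\|\Phi^{(j)}\|^2\le19\,a\,(28R)^{2j}(j!)^2,\qquad 0\le j\le k .
\label{eq:weighted}
\end{equation}
\end{lemma}

\begin{proof}
The case $j=0$ is immediate, so let $j\ge1$. Since $\Phi=U/g_\lambda$ for almost every $\lambda$, its $j$ weak derivatives exist. H\"older's inequality for the measure $\mu$ gives $\|\partial_y^lU\|\le\sqrt a\,(Rj)^l$ for $l\le j$.

Suppose that $\lambda\rho(y)\le1$, that is, $\lambda e^y\le1/X$. For complex $|\zeta|\le X/4$ we have $|e^{\pm\zeta}-1|\le X/2$. Therefore
\[
\Big|\frac{g_\lambda(y)}{g_\lambda(y+\zeta)}\Big|\le2^{j+1}e^{1/2}\le2^{j+2},
\qquad\text{and so}\qquad
\big|g_\lambda\,\partial_y^i(1/g_\lambda)\big|\le2^{j+2}\,i!\,(4/X)^i .
\]
The Leibniz rule and $i!\le j^i$ give, pointwise in this region,
\[
X^jg_\lambda\|\Phi^{(j)}\|\le2^{j+2}\sum_{i=0}^j\binom ji(4j)^i\,\|\partial_y^{j-i}U(y,\lambda)\| .
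\]
Take $L^2$ norms over the region $\lambda\rho\le1$. The norm of the right side is at most $4\sqrt a\,(10Rj)^j\le4\sqrt a\,(10eR)^jj!$. On the left side use
\[
\int_0^{1/\rho}g_\lambda^2\,d\lambda=(1-e^{-2})X^{2j+1}e^{-y},\qquad e^{-y}dy=dX .
\]
Squaring gives Eq.~\eqref{eq:weighted}.
\end{proof}

\subsection{Bounds from four moments}

At first order all constants can be given explicitly. Define
\begin{align}
\mathcal D&=\tfrac32A_{20}-\tfrac92|A_{30}|+\tfrac{13}4A_{40}+\tfrac12B_{40}-2A_{42}+\big(2M^2+\tfrac12\Delta^2\big)A_{40}',
\label{eq:D}\\
I&=\int_{x_2}^{x_1}\frac{dX}{X^3(1-X)^2}.
\end{align}

\begin{theorem}
\label{th:four}
Admissible GPDs satisfy $\mathcal D\ge0$. For $0<\xi<x<1$ and $t=t_{\rm s}(\xi)$,
\begin{equation}
\frac{q(x_1)+q(x_2)}2-\frac{\mathcal D I}2\ \le\ \sqrt{1-\xi^2}\,H-\frac{\xi^2E}{\sqrt{1-\xi^2}}\ \le\ \sqrt{q(x_1)q(x_2)} .
\label{eq:window}
\end{equation}
For any $0<x_2<x_1<1$ and any $X\in[x_2,x_1]$,
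\begin{equation}
\sqrt{q^+(X)}\le\sqrt{\frac{2A_{20}}{x_1^2-x_2^2}}+\sqrt{\mathcal DI}.
\label{eq:pdf}
\end{equation}
\end{theorem}

As $\Delta$ varies, $t_{\rm s}(\xi)$ covers all $t\le t_0$. The upper bound in Eq.~\eqref{eq:window} is the known one \cite{Pobylitsa}.

\begin{proof}
For $j=1$ one finds
\[
w=\int g_\lambda^2\,d\lambda=X^3(1-X),\qquad
w_1=\int(\partial_yg_\lambda)^2d\lambda=\tfrac14X(1-X)\big[(3-4X)^2+1\big].
\]
With primes denoting $\partial_y=(1-X)\partial_X$, Lemma~\ref{lem:sum} reads
\[
S_1=\int_0^\infty dy\,\Big[w\|\Phi'\|^2+\tfrac12w'\,(q^+)'+w_1q^+\Big].
\]
Integrate the middle term by parts. Since $\int Xq^+dX$ is finite, the boundary term $w'q^+$ vanishes along suitable sequences $X\to0$ and $X\to1$. Using $w_1-\frac12w''=(1-X)(-\frac12X+\frac92X^2-4X^3)$, we obtain the exact sum rule
\begin{equation}
\int_0^1dX\,X^3\|\Phi'\|^2=S_1+\tfrac12A_{20}+4A_{40}-\tfrac92\int_0^1dX\,X^2q^+ .
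\label{eq:exact}
\end{equation}
The last integral is at least $|A_{30}|$. By Eq.~\eqref{eq:S1}, the right side is therefore at most $\mathcal D$, and $\mathcal D\ge0$.

The Cauchy--Schwarz inequality now gives
\[
\|\Phi(y_1)-\Phi(y_2)\|^2\le\mathcal D\int_{y_2}^{y_1}\frac{dy}w=\mathcal DI .
\]
The same bound holds for the component $\Phi^q$, and expanding the square gives the lower bound in Eq.~\eqref{eq:window}. Finally, $q^+\le2A_{20}/(x_1^2-x_2^2)$ at some point of $[x_2,x_1]$. The triangle inequality then gives Eq.~\eqref{eq:pdf}.
\end{proof}

\subsection{Pointwise reconstruction}

The input of the reconstruction consists of the Taylor coefficients
\begin{equation}
m_{nj}=\frac1{j!}\frac{d^j}{d\xi^j}\int_{-1}^1dx\,x^{n-1}f(x,\xi)\Big|_{\xi=0}.
\end{equation}
They are explicit combinations of the GFFs of order $n$ and their derivatives at $t=-\Delta^2$.

\begin{theorem}
\label{th:main}
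Let $(H,E)$ be admissible, let $N\ge4$, and let $a,R$ satisfy Eq.~\eqref{eq:aR} with $k=\lfloor N/2\rfloor-1$. For each point $0\le\xi_*<x_*<1$ there are explicit weights $\omega_{nj}$, depending only on $N$, $R$ and the point, such that
\begin{equation}
\Big|f(x_*,\xi_*)-\sum_{n=2}^N\sum_{j=0}^{N}\omega_{nj}\,m_{nj}\Big|\le C\,a\,e^{-cN},\qquad\sum_{n,j}|\omega_{nj}|\le C^N .
\label{eq:main}
\end{equation}
The constants $C,c>0$ depend only on $R$ and the point. They are uniform on compact subsets of the DGLAP region.
\end{theorem}

Negative $x_*$ is covered by charge conjugation. Every ingredient of Eq.~\eqref{eq:main}, including the error bar, is determined by the GFFs with $n\le N$. Two admissible GPDs that share these GFFs therefore differ by at most $2Cae^{-cN}$. This applies to any admissible fit that reproduces the GFFs, whatever its architecture.

Errors of size $\delta$ in the $m_{nj}$ add at most $C^N\delta$, provided that $a,R$ bound the true $S_j$. If enough moments are available, using a number proportional to $\ln(a/\delta)$ gives a total error $Ca(\delta/a)^\theta$ for some $\theta>0$.

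The proof needs a localized polynomial kernel, of the kind used in spectral methods for piecewise analytic functions \cite{Tanner}.

\begin{lemma}
\label{lem:kernel}
Let $\ell\ge1$ be an integer, $\sigma\ge1$, and $L$ the least even integer with $L\ge16\sigma^2\ell$. There is a polynomial $V$ of degree less than $2L+\ell$, with $|V|\le L^3$ on $[-2,2]$, that has the following property. If $\int_{-2}^2|u|\,dz\le b$, and $|u^{(l)}(z)|\le b\,\sigma^ll!$ for $|z|\le1/\sigma$ and $l\le\ell$, then
\begin{equation}
\Big|\int_{-2}^2Vu\,dz-u(0)\Big|\le5b\,\ell L^3\,3^{-\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=(1-z^2/4)^L$. Let $Q$ be the polynomial of degree less than $\ell$ such that $\int_{-2}^2QT\,v\,dz=T(0)$ for all polynomials $T$ of degree less than $\ell$. Set $V=Qv$.

The Legendre expansion shows that a polynomial of degree less than $d$ obeys $\sup_Y|T|^2\le(d^2/|Y|)\int_Y|T|^2$ on any interval $Y$. Apply this on $|z|\le L^{-1/2}$, where $v\ge3/4$. It gives
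\[
\int Q^2v\,dz=\max_T\frac{T(0)^2}{\int T^2v\,dz}\le\tfrac23\ell^2\sqrt L\le L^{5/2}.
\]
Apply it again on $[-2,2]$ to the polynomial $Q\sqrt v$, whose degree is less than $2L$. This gives $|Q|\sqrt v\le L^{9/4}$, and hence $|V|\le L^3e^{-Lz^2/8}$.

Now let $T$ be the Taylor polynomial of $u$ at $0$ of degree $\ell-1$. For $|z|\le1/\sigma$ we have $|u-T|\le b(\sigma|z|)^\ell$. For $|z|>1/\sigma$ we have $|u-T|\le(|u|+b\ell)(\sigma|z|)^\ell$. Therefore
\[
\Big|\int V(u-T)\,dz\Big|\le5b\ell L^3\max_z(\sigma|z|)^\ell e^{-Lz^2/8}
=5b\ell L^3\Big(\frac{4\sigma^2\ell}{eL}\Big)^{\ell/2}\le5b\ell L^3\,3^{-\ell}.
\]
Since $\int VT\,dz=u(0)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The moments at fixed $\xi_*$ contain an ERBL contribution that positivity does not directly bound. We avoid it by expanding around $\xi=0$ and then continuing to $\xi_*$. Below, $C$ denotes constants that depend only on $R$ and on the compact set considered.

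\emph{Step 1: derivative bounds.} On compact intervals of $y>0$, Lemma~\ref{lem:der} and the one-dimensional Sobolev inequality give $\|\Phi^{(j)}\|\le\sqrt a\,C^{j+1}j!$ for $j<k$. The same holds for $\Psi$. The Taylor polynomials of $\Phi$ and $\Psi$ of degree $k-1$ are thus bounded by $C\sqrt a$ on complex discs whose radius is independent of $k$. Substituting these polynomials in Eq.~\eqref{eq:overlap} leaves the derivatives of order less than $k$ unchanged at the expansion point. Cauchy's estimate then gives
\begin{equation}
|\partial_x^l\partial_\xi^jf|\le a\,C^{l+j+1}\,l!\,j!,\qquad l+j<k,
\label{eq:local}
\end{equation}
on compact subsets of the DGLAP region.

We also need a bound that extends to the endpoints:
\begin{equation}
\int_{|x|>2|\xi|}dx\,|x|^{4j+1}|\partial_\xi^jf|\le a\,C^{j+1}j!,\qquad j<k,\quad|\xi|\le\tfrac12 .
\label{eq:global}
\end{equation}
To prove it, note that the shift $\xi\to\xi+\zeta$ changes $y_{1,2}$ by $\ln(1\pm\zeta/(1\pm\xi))$. In any power of this logarithm, the coefficient of $\zeta^l$ has modulus at most $4^l$. This follows by evaluating the majorant $-\ln(1-2\zeta)$ at $\zeta=1/4$. Hence
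\[
\frac{|\partial_\xi^jf|}{j!}\le4^j(j+1)\sum_{i+l\le j}\frac{\|\Phi^{(i)}(y_1)\|}{i!}\,\frac{\|\Psi^{(l)}(y_2)\|}{l!}.
\]
On the integration region, $X(y_{1,2})\ge|x|/3$ and $d|x|\le\frac32dX(y_{1,2})$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:weighted} give Eq.~\eqref{eq:global}.

\emph{Step 2: removing the ERBL region.} Let $1\le J<k$ and $h_j(x)=\partial_\xi^jf(x,0)/j!$. Let $P(x)=\sum_nP_nx^{n-1}$ be a polynomial divisible by $x^{4J+1}$. We claim that
\begin{equation}
\int_{-1}^1P\,h_j\,dx=\sum_nP_n\,m_{nj},\qquad j<J .
\label{eq:blind}
\end{equation}
By (A1), the region $|x|\le2|\xi|$ contributes $O(\xi^{4J})$ to $\int Pf\,dx$. On $|x|>2|\xi|$, expand $f$ in $\xi$ with the integral form of the remainder of order $J$. By Eq.~\eqref{eq:global}, the remainder contributes $O(\xi^J)$. Extending each term $\xi^j\int Ph_j\,dx$ back over $|x|\le2|\xi|$ costs $O(|\xi|^{4J-3j})$, by Eq.~\eqref{eq:global} at $\xi=0$. Thus
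\[
\int Pf\,dx=\sum_{j<J}\xi^j\int Ph_j\,dx+O(\xi^J),
\]
which proves Eq.~\eqref{eq:blind}.

\emph{Step 3: localizing in $x$.} Suppose that $\ell+J\le k$. For $j<J$, put $u(z)=(x/x_*)^{4J+1}h_j(x)$ with $x=x_*+z$, and set $u=0$ for $|x|>1$. By Eqs.~\eqref{eq:local} and \eqref{eq:global}, $u$ satisfies the hypotheses of Lemma~\ref{lem:kernel} with $b=aC^J$ and with a constant $\sigma$ that is independent of $J$ and $\ell$. We take $\sigma$ large enough that also
\[
|\partial_\xi^jf(x_*,\xi)|\le a\sigma^{j+1}j!\qquad\text{for }0\le\xi\le\xi_*,\ j<k .
\]
Choose $P(x)=(x/x_*)^{4J+1}V(x-x_*)$ and $\ell=\nu J$, where $\nu$ is a sufficiently large fixed integer. The numbers $\tau_j^{(0)}=\sum_nP_nm_{nj}$ then satisfy
\begin{equation}
|\tau_j^{(0)}-h_j(x_*)|\le a\,4^{-J},\qquad j<J .
\label{eq:start}
\end{equation}

\emph{Step 4: continuing in $\xi$.} We use truncated re-expansion, as in Henrici's algorithm \cite{Henrici}. Let $p=\lceil12\sigma\rceil$ and $h=\xi_*/p$. Take $J=2^pJ'$ with $J'\ge1$, and put $J_i=J/2^i$. Define
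\begin{equation}
\tau_j^{(i+1)}=\sum_{l=j}^{J_i-1}\binom lj h^{l-j}\,\tau_l^{(i)},\qquad j<J_{i+1},\quad 0\le i<p .
\end{equation}
The estimator in Eq.~\eqref{eq:main} is $\tau_0^{(p)}$. We measure the errors by
\[
e_i=\sum_{j<J_i}(2h)^j\Big|\tau_j^{(i)}-\frac{\partial_\xi^jf(x_*,ih)}{j!}\Big| .
\]
By the binomial theorem, the previous error contributes at most $2^{J_{i+1}}e_i$ to $e_{i+1}$. The Taylor remainders contribute at most
\[
a\sigma^{J_i+1}\sum_j\binom{J_i}{j}h^{J_i-j}(2h)^j\le a\sigma(3\sigma h)^{J_i}\le a\sigma\,4^{-J_i}.
\]
Equation~\eqref{eq:start} gives $e_0\le2a\,4^{-J_0}$. By induction, $e_i\le(2+i\sigma)\,a\,4^{-J_i}$, and hence
\[
|\tau_0^{(p)}-f(x_*,\xi_*)|\le(2+p\sigma)\,a\,4^{-J'}.
\]

\emph{Step 5: counting moments.} The construction requires $\ell+J\le k$ and $4J+1+2L+\ell\le N$. Both left sides are at most $CJ'$. The largest allowed $J'$ is therefore at least $N/C-1$, which gives the first bound in Eq.~\eqref{eq:main}. If no $J'\ge1$ is allowed, then $N\le C$, and the zero estimator suffices by Eq.~\eqref{eq:local}.

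Finally, $P$ has degree less than $N$ and is bounded by $C^N$ on $[-1,1]$, so $\sum_n|P_n|\le C^N$. Step 4 amplifies input errors by at most $2^{J+1}$. This gives the bound on the weights.
\end{proof}

\section{Closure tests on exactly solvable GPD models}

To test these results we use $t$-independent double distributions with $E=0$,
\begin{equation}
\mathcal R[F](x,\xi)=\int_{\beta\ge0,\ \beta+|\alpha|\le1}d\beta\,d\alpha\;\delta(x-\beta-\xi\alpha)\,F(\beta,\alpha).
\end{equation}
Following the triangle-diagram construction of Ref.~\cite{Pobylitsa2}, introduce $\alpha_{1,2}=(1-\beta\mp\alpha)/2$. Take a polynomial $F=\sum c_{il}\,\alpha_1^i\alpha_2^l$ with $c_{il}=c_{li}$. Then $H=\mathcal R[F]$ satisfies (A1) and (A2), and it vanishes for $x<-|\xi|$. For $x>|\xi|$ the integration line is $r_1\alpha_1+r_2\alpha_2=1$, and a beta integral gives
\begin{equation}
W_{\Lambda'\Lambda}=2\delta_{\Lambda'\Lambda}\sum_{i,l}c_{il}\,b_{il}\;r_1^{-i-1/2}r_2^{-l-1/2},\qquad b_{il}=\frac{i!\,l!}{(i+l+1)!}\le1 .
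\label{eq:gram}
\end{equation}
The model is therefore admissible whenever the matrix with entries $c_{il}b_{il}$ is positive semidefinite.

\subsection{A test of the four-moment bounds}

The choice $F=3\alpha_1\alpha_2$ gives $q(x)=(1-x)^3$ and $\Phi(y)=e^{-3y/2}$. Its GFFs are
\[
A_{20}=\tfrac1{20},\qquad A_{30}=\tfrac1{60},\qquad A_{40}=\tfrac1{140},\qquad A_{42}=\tfrac1{280},
\]
so Eq.~\eqref{eq:D} gives $\mathcal D=9/560$. Direct integration gives $\int X^3\|\Phi'\|^2dX=\frac94A_{40}=9/560$, in agreement with Eq.~\eqref{eq:exact}.

At $x=1/2$ and $\xi=1/10$ we have $x_1=6/11$, $x_2=4/9$ and $I\simeq3.30$. For every admissible GPD with this PDF and these GFFs, Eq.~\eqref{eq:window} gives $0.106\le W_{++}\le0.127$. The Cauchy--Schwarz bound alone gives only $|W_{++}|\le0.127$.

\subsection{GPDs that no closure test can separate}

\begin{theorem}
\label{th:lower}
Let $(H,E)$, $N$, $a$, $R$ and $(x_*,\xi_*)$ be as in Theorem~\ref{th:main}. By the data we mean the moments with $n\le N$ and the CFFs \eqref{eq:cff}, for all $\xi$ and $t$.
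\begin{itemize}
\item[(i)] There are admissible pairs $(H_1,E)$ and $(H_2,E)$ that have identical data, obey Eq.~\eqref{eq:aR} with constants $(2a,R)$, and satisfy $|H_1-H_2|\ge a\,e^{-CN}$ at $(x_*,\xi_*)$. Here $C$ depends only on the point.
\item[(ii)] If (A3) is dropped, $H(x_*,\xi_*,t)$ can be given any value without changing the data.
\item[(iii)] At any point with $0<|x|<\xi$, $H$ can be given any value without changing the data or losing admissibility.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $N$ is even, replacing it by $N+1$ in the construction if necessary. We build a polynomial shadow GPD in the spirit of Refs.~\cite{Bertone,Dutrieux}, with control of its size. On the triangle, let
\[
G=(\beta\alpha_1\alpha_2)^{N+3}\big[(\beta-x_*)^2-\xi_*^2\alpha^2\big]^{N+2}.
\]
If $\xi_*=0$, replace the square bracket by $\beta-x_*$. Extended by zero, $G$ has $N+2$ continuous derivatives.

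Put $\vartheta=\beta\partial_\beta+\alpha\partial_\alpha$. Integration by parts gives
\[
\mathcal R\,\partial_\beta=\partial_x\mathcal R,\qquad\mathcal R\,\partial_\alpha=\xi\partial_x\mathcal R,\qquad\mathcal R\,(\vartheta+1)=x\partial_x\mathcal R .
\]
Consequently
\begin{equation}
F_{\rm sh}=\frac{[\vartheta(\vartheta+1)-\partial_\alpha^2]\,\partial_\beta^NG}{(N+2)!}
\quad\text{has}\quad
H_{\rm sh}=\mathcal R[F_{\rm sh}]=\frac{(x^2-\xi^2)\,\partial_x^{N+2}\mathcal R[G]}{(N+2)!}.
\end{equation}
The moments of $H_{\rm sh}$ with $n\le N$ vanish by integration by parts. Its CFF is proportional to $\int2x\,\partial_x^{N+2}\mathcal R[G]\,dx$, which also vanishes.

At $\xi=\xi_*$, the function $\mathcal R[G]$ contains the factor $(x-x_*)^{N+2}$. Therefore
\[
H_{\rm sh}(x_*,\xi_*)=(x_*^2-\xi_*^2)\int d\alpha\,(\beta\alpha_1\alpha_2)^{N+3}(2\xi_*\alpha)^{N+2}\Big|_{\beta=x_*-\xi_*\alpha}\ \ge\ e^{-CN},
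\]
where the factor $(2\xi_*\alpha)^{N+2}$ is absent if $\xi_*=0$. The inequality holds because the integrand is nonnegative, and is at least $e^{-CN}$ on a fixed subinterval. Adding multiples of $H_{\rm sh}$ to $H$ proves (ii).

The polynomial $F_{\rm sh}$ has degree $d\le5N+13$. Its coefficients in $\alpha_1,\alpha_2$ obey $\Sigma=\sum|c_{il}|\le C^N$, because the operator $\partial_\beta^N/N!$ multiplies each coefficient by at most $2^{5N+13}$. Let
\[
F_0=\Sigma\sum_{i=0}^d\frac{(\alpha_1\alpha_2)^i}{b_{ii}} .
\]
In Eq.~\eqref{eq:gram}, $F_0$ corresponds to $\Sigma$ times the unit matrix, and $F_{\rm sh}$ to a symmetric matrix of norm at most $\Sigma$. So both $\mathcal R[F_0\pm F_{\rm sh}]$ are admissible. Also $|F_0\pm F_{\rm sh}|\le C^N$, since $1/b_{ii}\le(2i+1)4^i$ and $\alpha_1\alpha_2\le1/4$.

For these two GPDs, $|\gamma_j|\le C^{N+j}$ on the complex disc $|\eta|\le1/2$. By Cauchy's estimate, their sum rules obey $S_j\le C^N(j!)^2$ for $j\le N$. Now set
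\[
H_{1,2}=H+\varepsilon\,\mathcal R[F_0\pm F_{\rm sh}],\qquad\varepsilon=aC^{-N}.
\]
Both are admissible and obey Eq.~\eqref{eq:aR} with $(2a,R)$. Their difference is $2\varepsilon H_{\rm sh}$, which proves (i).

For (iii) we use a shadow $D$-term, cf.\ Ref.~\cite{YuThesis}. Choose a smooth odd function $\chi(z)$, supported in $(-1,1)$, that is orthogonal to $z/(1-z^2)$ and to $z^{n-1}$ for $n\le N$, and is nonzero at the given $z=x/\xi$. It exists because a point value is not a combination of finitely many integrals against continuous functions. Add any multiple of $\chi(x/|\xi|)$ to $H$ and subtract it from $E$. This preserves (A1), (A2), the DGLAP region and the data.
\end{proof}

By (i), every method that uses these data, linear or not, errs by at least $\frac12ae^{-CN}$ on one of the two GPDs. At fixed $(a,R)$, the best worst-case error in the DGLAP region therefore lies between two exponentials in $N$.

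\section{Conclusions}

For GPDs that obey positivity and polynomiality, the numbers $S_j$ of Eq.~\eqref{eq:Sj} measure how rapidly the distributions can vary. They take the place of the smoothness prior in the extraction. Finitely many moments then give pointwise error bars throughout the DGLAP region, and these decrease exponentially when the GFFs grow at most geometrically. In that case Eq.~\eqref{eq:local} also shows that the PDFs are analytic for $0<x<1$, in analogy with the Bernstein--Widder theorem on positive Hankel kernels \cite{Widder}.

For NNGPD this suggests imposing Eq.~\eqref{eq:pos} as a constraint, so that the fit inherits these error bars. Theorem~\ref{th:lower} shows that without it, or in the ERBL region, pointwise agreement in a closure test is not implied by the moments and CFFs at one scale.

The results have limits. They are conditional on positivity at the chosen scale, and they do not use evolution. The constants in Theorem~\ref{th:main} are far from optimized, and the estimator requires high derivatives of the GFFs in $t$. With the moments available today, the usable statement is Theorem~\ref{th:four}. Determining the sharp exponent $c$ remains open.

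\end{document}
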